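\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\proj}{\mathbf P}
\newcommand{\Bog}{\operatorname{Bog}}
\title{Slopes of Families of Curves of Large Gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We bound the slope $\delta/\lambda$ of one-parameter families of $d$-gonal curves through a general $d$-gonal curve of genus $g$. If $d\geq g^{2/3+\varepsilon}$ and all fibers are irreducible, the slope is $O(1/\log^2g)$. Thus the decay found by Bakker and Grushevsky for $\Mb_g$ persists on gonality strata of codimension $(1-o(1))g$. For covers of ruled surfaces of arbitrarily large genus we obtain the bound $O(1/\log^2d)$, up to a small multiple of the Bogomolov discriminant of the Tschirnhausen bundle. One ingredient is a Weil--Petersson volume inequality for arbitrary subvarieties of the moduli space of pointed curves.
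\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\mathbb C$. For $2\leq d\leq g/2+1$, let $\Db_d\subset\Mb_g$ be the closure of the locus of smooth curves with a map of degree $d$ to $\proj^1$. It is irreducible of dimension $2g+2d-5$. A \emph{family} $X\to B$ will be a non-isotrivial family of stable curves of genus $g$ over a smooth projective curve, with smooth general member. Its invariants $\lambda$, $\kappa$ and $\delta=\delta_0+\delta_1+\cdots$ satisfy $12\lambda=\kappa+\delta$, and its \emph{slope} is $\delta/\lambda$.

Stankova-Frenkel \cite{SF} determined the maximal slope of trigonal families, and proposed to stratify $\Mb_g$ by successively smaller slope bounds. Following Harris, she conjectured that sufficiently general $d$-gonal families satisfy
\begin{equation}\label{HS}
\frac{\delta}{\lambda}\leq 6+\frac{2}{d-1}+\frac{2d}{g}
\end{equation}
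(cf.~\cite[Sect.~13]{SF}). Bakker and Grushevsky \cite{BG} have now shown that a family through a general point of $\Mb_g$ has slope $O(1/\log^2g)$. Their divisors come from a dimension count, which does not say whether they contain a given proper subvariety. This leaves open the following

\medskip
\noindent{\bf Question.} {\it How far down the gonality stratification do the slope bounds tend to zero?}

\medskip
We call a family \emph{$d$-sheeted} if, after a finite base change, there are a $\proj^1$-bundle $Y\to B$ and a rational map $f:X\dashrightarrow Y$ over $B$, of degree $d$, which is non-constant on every component of every fiber. Finite covers of ruled surfaces are $d$-sheeted. So are all families of $d$-gonal curves with irreducible fibers (cf.~Lemma~\ref{irr}).

\medskip
\noindent{\bf Theorem I.} {\it For every $\varepsilon>0$ there is a constant $K_\varepsilon$ with the following property. If $g^{2/3+\varepsilon}\leq d\leq g/2+1$, there is a dense open set $U\subset\Db_d$ such that every $d$-sheeted family with a fiber in $U$ satisfies
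\[
\frac{\delta_0}{\lambda}\leq\frac{K_\varepsilon}{\log^2g}
\qquad\text{and}\qquad
\frac{\delta}{\lambda}\leq K_\varepsilon\Big(\frac1{\log^2g}+\frac dg\Big).
\]
In particular, a family of irreducible curves in $\Db_d$ with a fiber in $U$ has slope at most $K_\varepsilon/\log^2g$.}

\medskip
For these families and large $g$, this proves (\ref{HS}) and shows that it is far from sharp. The order $1/\log^2g$ is that of the slope of $\Mb_g$ itself.

Theorem I rests on an inequality valid for all $g$ and $d$. Let $\omega$ be the relative dualizing class of $X$, and set $\xi=-\omega\cdot f^*\omega_{Y/B}$, computed on a resolution of $f$.

\medskip
\noindent{\bf Theorem II.} {\it For every $\varepsilon>0$ there is a constant $K_\varepsilon$ with the following property. If $2\leq d\leq g/2+1$, there is a dense open set $U\subset\Db_d$ such that every $d$-sheeted family with a fiber in $U$ satisfies
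\[
\delta_0\leq\frac{K_\varepsilon}{\log^2d}\Big(\kappa+\Big(1+\frac{g}{d^{3/2-\varepsilon}}\Big)\xi\Big).
\]}

When $f$ is a finite morphism, this can be expressed through the Tschirnhausen bundle $V=(f_*\mathcal O_X/\mathcal O_Y)^\vee$. Put
\[
\Bog(V)=c_2(V)-\frac{d-2}{2(d-1)}\,c_1^2(V).
\]
For $d=3$ this is one quarter of the Bogomolov quantity $4c_2-c_1^2$ of \cite{SF}.

\medskip
\noindent{\bf Theorem III.} {\it In Theorem II, suppose that $g\geq d^{3/2}$ and that $f$ is a finite morphism. Then, for a suitable $K_\varepsilon$,
\[
\delta\leq\frac{K_\varepsilon}{\log^2d}\Big(\lambda+\frac{|\Bog(V)|}{d^{1/2-\varepsilon}}\Big).
\]
In particular, if $V$ is semistable on every fiber of $Y$, the slope is at most $K_\varepsilon/\log^2d$, however large the genus.}

\medskip
We do not treat families in which the limiting pencil must contract a component of a reducible stable fiber. Nor do we remove the Bogomolov term when $d$ is fixed and $g\to\infty$. Section~8 returns to both points.

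\section{Preliminaries}

The letter $K$ denotes a positive absolute constant, which may change from line to line. Our inequalities are homogeneous under finite base change, so we make such base changes freely.

\subsection{The invariant $\xi$}\label{xi}
Let $X$ be $d$-sheeted. The class $\omega$ is nef and $\omega^2=\kappa>0$. Hence $W=f_*\omega$ is a nef class on $Y$, of degree $2g-2$ on the fibers. A class $A$ of fiber degree $a$ on $Y$ satisfies $A^2=-a\,A\cdot\omega_{Y/B}$, so that
\begin{equation}\label{W2}
W^2=(2g-2)\xi .
\end{equation}
The Hodge index theorem gives $W^2=\omega\cdot f^*W>0$. Thus $\xi>0$.

\begin{lem}\label{irr}
A family with irreducible fibers, whose general member has a map of degree $d$ to $\proj^1$, is $d$-sheeted.
\end{lem}

\begin{proof}
After a base change the maps are given by a rational function $f$ on $X$. Suppose that $f$ is constant on a fiber $X_b$. We may assume that its value $c$ is finite. Replace $f$ by $(f-c)/t$, where $t$ is a local parameter at $b$. This is an elementary transformation of the target, and it lowers the order of $df\wedge dt$ along $X_b$. So finitely many such steps make $f$ non-constant on every fiber.
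\end{proof}

\subsection{What is known}
The maximal slope of a family sweeping out $\Db_d$ is $8+4/g$ for $d=2$ \cite{CH}. For $d=3$ it is $7+6/g$ in even genus and $7+20/(3g+1)$ in odd genus \cite{SF,DP}. For $d=4$ and $5$ it is $13/2+15/(2g)$ and $31/5+44/(5g)$, under congruence conditions on $g$ \cite{Pa}. Sweeping $d$-sheeted families exist in every degree: one moves a single branch point (compare \cite{HMo}). For the whole moduli space we have the following result, which we use only in Section~7.

\begin{thm}[{Bakker--Grushevsky \cite[Theorem 1.1]{BG}}]\label{BG}
There is a rational number $s\leq K/\log^2g$ such that $s\lambda-\delta$ is the class of an effective $\mathbb Q$-divisor on $\Mb_g$.
\end{thm}

\subsection{The idea of the proof}
From \cite{BG}, which builds on a method of Tai, we take the idea of counting sections in a larger genus $g+k$ by their vanishing along a stratum of $k$-nodal curves. We apply it to spaces of covers, where a node must join two points of one fiber. The volume estimates of Mirzakhani used in \cite{BG} are not available there. We replace them by three others:
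\begin{itemize}
\item a bound for the effect of cotangent classes on the volume of any subvariety of $\Mb_{g,n}$ meeting the interior;
\item an upper bound for the volume of the nodal stratum;
\item a lower bound in genus $g+k$, obtained from chains of elliptic curves.
\end{itemize}

The count gives a section vanishing to high order along the nodal stratum. Attaching $k$ nodes to the fibers of $X$ and restricting the leading term of this section yields Theorem II. This implies Theorem I when $\xi<\kappa$. When $\xi\geq\kappa$, the conormal bundle of $\Db_d$ is seminegative along $B$. Then the divisor of Theorem~\ref{BG} has nonnegative degree on $B$, even if it contains $\Db_d$.

\subsection{The organization of the paper}
Section~3 sets up the spaces of covers, and Section~4 estimates their volumes. The local calculation along the nodal stratum is in Section~5, and the global calculation on $X$ is in Section~6. Section~7 deduces Theorems I and III. The Appendix proves the inequality for cotangent classes.

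\section{Spaces of Covers}

\subsection{Nef classes and volumes}
For a nef class $N$ on an irreducible projective variety $Z$ of dimension $n$, put $v(Z,N)=N^n/n!$. This does not decrease when a nef class is added to $N$, and it is multiplicative on products. We use the same notation for stacks with projective coarse space.

On $\Mb_{\gamma,n}$ let $\kappa=\pi_*(\omega_{\log}^2)$. This class is ample and is compatible with gluing. The cotangent classes $\psi_i$ are nef, and $\kappa=\pi^*\kappa+\psi_{n+1}$ on $\Mb_{\gamma,n+1}$ (cf.~\cite{ACG}).

\begin{lem}\label{nef}
If $0\leq t_\Delta\leq1/12$ for each boundary divisor $\Delta$ of $\Mb_{\gamma,n}$, then $\kappa-\sum t_\Delta[\Delta]$ is nef.
\end{lem}

\begin{proof}
We first check that $\delta\leq12\kappa$ for pointed families with smooth general member. For $n=0$ this follows from $\delta\leq10\lambda$ \cite{CH}. It is clear on $\Mb_{1,1}$ and $\Mb_{0,4}$. A new section $P$ increases $\delta$ by $\sum P_i\cdot P$, and $\kappa$ by $\omega\cdot P+\sum P_i\cdot P$. If $\gamma\geq1$, then $\omega\cdot P\geq0$. If $\gamma=0$, then $(\omega+P_i+P_j+P_l)\cdot P\geq0$ for distinct $i,j,l$, and averaging gives $\omega\cdot P\geq-\frac34\sum P_i\cdot P$. So the inequality follows by induction.

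On a boundary stratum, our class pulls back to a sum of classes of the same form and nonnegative multiples of cotangent classes. It therefore has nonnegative degree on every curve meeting the interior of that stratum.
\end{proof}

\begin{prop}\label{growth}
Let $Z\to\Mb_{\gamma,n}$ be a morphism whose image meets the interior, and let $\Theta$ be a nef class on $Z$. For all $y_i\geq0$,
\[
v\Big(Z,\Theta+\kappa+\sum y_i\psi_i\Big)\leq e^{K\sum\sqrt{y_i}}\;v(Z,\Theta+\kappa).
\]
\end{prop}

For $Z=\Mb_{\gamma,n}$ and $\Theta=0$ this is due to Mirzakhani \cite[Lemma 3.2]{Mi}. The proof is in the Appendix.

\subsection{The spaces $Z_\gamma$}
Fix four distinct points $b_1,\dots,b_4\in\proj^1$. Consider degree $d$ covers $f:C\to\proj^1$, with $C$ smooth of genus $\gamma$, unramified over the $b_j$, and with the points of each fiber $f^{-1}(b_j)$ ordered and marked. Let $Z_\gamma$ be the closure of this locus in the space of $4d$-pointed stable maps. It has dimension $2\gamma+2d-2$. It is irreducible, because the Hurwitz space is irreducible and moving a branch point around $b_j$ transposes two points of that fiber.

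The pointed curve underlying any point of $Z_\gamma$ is stable. Indeed, a point over $b_j$ on a non-contracted component is either a node or a limit of marked points. So $Z_\gamma$ maps to $\Mb_{\gamma,4d}$ without stabilization. This map is generically finite onto its image.

Let $F$ be the pullback of $\mathcal O_{\proj^1}(1)$ to the universal curve. Then
\[
\eta=\pi_*(\omega_{\log}\cdot F)
\]
is nef, being the pushforward of a product of nef classes.

Call a stable map with ordered fibers over the $b_j$ \emph{regular} if it is \'etale over the $b_j$ and contracts no connected subcurve of positive arithmetic genus.

\begin{lem}\label{reg}
A regular map is a smooth point of $Z_\gamma$, and the smoothing parameters of its nodes are part of a local coordinate system.
\end{lem}

\begin{proof}
Let $T_C$ be the sheaf of vector fields vanishing at the nodes. Up to sheaves of finite length, the cokernel of $T_C\to f^*T_{\proj^1}$ is the structure sheaf of the contracted subcurve, onto which it surjects. So this cokernel has no $H^1$, and $H^1(T_C)\to H^1(f^*T_{\proj^1})$ is onto. Thus locally trivial deformations of $C$ remove every obstruction to deforming $f$. The space of maps is therefore smooth over the product of the deformation spaces of the nodes.
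\end{proof}

\subsection{The nodal stratum}
Let $Z^{[r]}=Z_g\times_{\Mb_{g,4d}}\Mb_{g,4d+r}$, and let $F_i$ be the pullback of $\mathcal O(1)$ under evaluation at the $i$-th new point. On $Z^{[r]}$ we have $\eta=\eta_0+\sum F_i$, where $\eta_0$ is pulled back from $Z_g$.

For $r=2k$, call the new points $x_i,x_i'$, and use primes likewise for $\psi$ and $F$. Let $S^\circ\subset Z^{[2k]}$ be the locus where $C$ is smooth and $f(x_i)=f(x_i')$ for all $i$. Let $S$ be its closure. The locus $S^\circ$ is flat over its image in $Z_g$. Its general fiber is irreducible, since a simply branched cover has doubly transitive monodromy. So $S$ is irreducible of dimension $\dim Z_g+k$.

Gluing $x_i$ to $x_i'$ gives a map $S\to Z_{g+k}$ which respects $\kappa$ and $\eta$. By Lemma~\ref{reg}, on $S^\circ$ it is an immersion of codimension $k$, with conormal bundle $\bigoplus\mathcal O(\psi_i+\psi_i')$.

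\subsection{Choice of parameters}
In Theorem II we may assume that $\varepsilon<1/10$. Since $\delta\leq12\kappa$, we may also assume that $d$ is large in terms of $\varepsilon$. Set
\[
T=\lfloor c\log^2d\rfloor,\qquad p=\lceil g\,d^{-3/2+\varepsilon}\rceil,\qquad k=\lceil pd/T\rceil,\qquad M=\kappa+p\eta .
\]
The small constant $c=c(\varepsilon)>0$ is chosen in Proposition~\ref{section}. For large $d$,
\begin{equation}\label{sizes}
pd\leq g,\qquad k\leq g,\qquad d/T\leq k\leq2pd/T,\qquad g\leq kd .
\end{equation}
The class $M$ is nef, and $v(Z_g,M)>0$.

\section{Two Volume Estimates}

\subsection{The volume of the nodal stratum}

\begin{prop}\label{upper}
$v(S,M)\leq(Kg^2/p)^k\,v(Z_g,M)$.
\end{prop}

\begin{proof}
Put $N_r=\kappa+p\eta_0+2p\sum_{i\leq r}F_i$ on $Z^{[r]}$, and $v_r=v(Z^{[r]},N_r)$. Then $N_0=M$ and $N_{2k}=M+p\sum_{i\leq k}(F_i+F_i')$.

The variety $S$ is a component, of the expected dimension, of an intersection of $k$ divisors with nef classes $F_i+F_i'$. Hence
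\[
v(S,M)\leq\frac{M^{\dim S}\cdot\prod(F_i+F_i')}{(\dim S)!}\leq p^{-k}v_{2k}.
\]
The second inequality keeps one term in the expansion of the top power of $N_{2k}$. It remains to prove that $v_{r+1}\leq Kg\,v_r$ for $r<2k$.

Let $\pi:Z^{[r+1]}\to Z^{[r]}$ be the projection, and let $n=\dim Z^{[r]}$. Then $N_{r+1}=\pi^*N_r+H$, where $H=\psi_{r+1}+2pF_{r+1}$ is nef. The fiber degree of $H$ is $b=2g-2+4d+r+2pd$, and $n\leq b\leq10g$. Moreover, $\pi_*H^2=\kappa+4p\eta$, so $4N_r-\pi_*H^2$ is nef.

The numbers $a_j=(\pi^*N_r)^{n-j}H^{j+1}$ therefore satisfy $a_0=bN_r^n$ and $a_1\leq4N_r^n$. They form a log-concave sequence by the Khovanskii--Teissier inequalities \cite[Sect.~1.6]{La}. Thus $a_j\leq b(4/b)^jN_r^n$, and
\[
v_{r+1}=\sum_{j=0}^n\frac{a_j}{(j+1)!\,(n-j)!}\leq b\,v_r\sum_j\frac{(4n/b)^j}{(j+1)!}\leq10e^4g\,v_r.\qedhere
\]
\end{proof}

\subsection{Growth of the volume with the genus}
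The next proof uses chains of elliptic curves with torsion conditions. Their tropical analogs appear in Pflueger's work on $d$-gonal curves \cite{Pf}.

\begin{prop}\label{lower}
For large $d$, $v(Z_{g+k},M)\geq d^{(2-\varepsilon)k}\,v(Z_g,M)$.
\end{prop}

\begin{proof}
Put $\nu=\lfloor d^{1-\varepsilon/4}\rfloor$ and $h=k-\nu+1$. Fix a set $I$ of $\nu$ of the labels over $b_4$.

\smallskip
\noindent{\it Step 1: a subvariety $\Sigma$.} Given $(C,f)\in Z_g$, attach to $C$ a chain $Q,E_1,\dots,E_h,Q'$ of the following kind:
\begin{itemize}
\item $Q$ is rational and meets $C$ at the $\nu$ points labelled by $I$;
\item each $E_j$ is elliptic, and its two nodes differ by a point of exact order $\nu$;
\item $Q'$ is rational and carries $\nu$ new marked points, labelled by $I$.
\end{itemize}
Send the whole chain to $b_4$. Let $\Sigma$ be the closure of the resulting locus of stable maps of genus $g+k$. It is the birational image of $Z_g\times(\Mb_{0,\nu+1})^2\times J^h$, where $J\subset\Mb_{1,2}$ is the curve of points of exact order $\nu$.

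The degree of $J$ over $\Mb_{1,1}$ is at least $\nu^2/2$, so $\kappa\cdot J\geq\nu^2/48$. Since $\kappa$ is ample and integral on $\Mb_{0,\nu+1}$, its volume there is at least $\nu^{-\nu}$. The contracted chain contributes nothing to $\eta$. Therefore
\begin{equation}\label{Sigma}
v(\Sigma,M)\geq\nu^{-2\nu}(\nu^2/48)^h\,v(Z_g,M).
\end{equation}

\noindent{\it Step 2: a flag ending in $\Sigma$.} A general point of $\Sigma$ comes from an admissible cover \cite{HMu}. Its target is $\proj^1$ with a chain of $h+2$ lines attached at $b_4$, the last of which carries the fourth marked point. The curves $Q$ and $Q'$ cover the two end lines by polynomials of degree $\nu$. Each $E_j$ covers a middle line with degree $\nu$, totally ramified at both nodes. The remaining $d-\nu$ sheets are trivial over the chain.

Any subset of the $h+2$ nodes of the target can be smoothed, keeping fixed the cross-ratio of the four marked points, and the cover deforms with the target. Let $D_j=\Delta_{j,I}$ for $0\leq j\leq h$. These are the boundary divisors given by the nodes of the chain. Let $D_{h+1}=\Delta_{\rm irr}$. Smoothing the nodes one at a time, starting with the one on $\proj^1$, gives irreducible subvarieties
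\[
Z_{g+k}=Y_0\supset Y_1\supset\dots\supset Y_{h+2}=\Sigma,\qquad Y_j\not\subset D_j,\quad Y_{j+1}\subset D_j .
\]
Now $\dim\Sigma=\dim Z_g+2(\nu-2)+h=\dim Z_{g+k}-h-2$. So each step has codimension one.

\smallskip
\noindent{\it Step 3: comparison of volumes.} Let $n_j=\dim Y_j$. If $N$ and $N-\frac1{12}D_j$ are nef, then
\[
v(Y_j,N)\geq\int_0^{1/12}\frac{Y_j\cdot D_j\cdot(N-tD_j)^{n_j-1}}{(n_j-1)!}\,dt
\geq\frac1{12}\min_{0\leq t\leq1/12}v(Y_{j+1},N-tD_j).
\]
By Lemma~\ref{nef} we may apply this successively for $j=0,\dots,h$. We obtain a class $N=M-\sum_{j\leq h}t_jD_j$, with $0\leq t_j\leq1/12$, such that
\[
v(Z_{g+k},M)\geq12^{-h-1}v(Y_{h+1},N).
\]
Since $N-\frac1{12}D_{h+1}$ is nef, we also have $v(Y_{h+1},N)\geq v(\Sigma,N)/(12n_{h+1})$.

Both $I$ and its complement are nonempty, so a stable curve has at most one node of type $(j,I)$. Hence, for $j\leq h$, the restriction of $-D_j$ to $\Sigma$ is the sum of the two cotangent classes at that node. It is nef, so $v(\Sigma,N)\geq v(\Sigma,M)$. Together with (\ref{Sigma}), this gives
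\[
v(Z_{g+k},M)\geq\frac{(\nu^2/576)^h}{Kg\,\nu^{2\nu}}\;v(Z_g,M).
\]
By (\ref{sizes}), both $\nu\log\nu$ and $\log g$ are $o(k)$ as $d\to\infty$, uniformly in $g$. The proposition follows.
\end{proof}

\section{Local Calculation along the Nodal Stratum}

\subsection{Leading coefficients}
Let $m$ be sufficiently divisible, and let $s\in H^0(Z_{g+k},mM)$ have multiplicity at least $\mu$ along the image of $S^\circ$. Its term of degree $\mu$ in the smoothing parameters $q_1,\dots,q_k$ is $\sum_{|a|=\mu}s_aq^a$. Here $s_a$ is a section of $mM+\sum a_i(\psi_i+\psi_i')$ on $S^\circ$.

Since $Z_{g+k}$ may be singular, $s_a$ may have poles on the boundary of $S$. To bound them, put
\[
\theta=d\log\frac{f-b_1}{f-b_2},\qquad\theta'=d\log\frac{f-b_3}{f-b_4}.
\]
The values $\theta(x_i)$ and $\theta'(x_i)$ are nonzero regular sections of $\psi_i$ on the normalization $S^{\rm n}$. Indeed, in a one-parameter degeneration, each of the two quotients is near $x_i$ a unit times a power of the parameter. The same holds at $x_i'$.

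\begin{lem}\label{poles}
The product
\[
\sigma_a=s_a\prod_i\big(\theta(x_i)\theta'(x_i)\theta(x_i')\theta'(x_i')\big)^{3a_i}
\]
is a regular section of $mM+7\sum a_i(\psi_i+\psi_i')$ on $S^{\rm n}$.
\end{lem}

\begin{proof}
It suffices to bound $\sigma_a$ at general points $z$ near an arbitrary $z_0\in S$. Trivialize $mM$ on a neighborhood $\Omega$ of the image of $z_0$ in the coarse space of $Z_{g+k}$, so that $s$ is bounded on $\Omega$.

Near $z_0$, choose disjoint coordinate discs $|u_i|<1$ and $|u_i'|<1$, centered at $x_i$ and $x_i'$ and containing no other special points. Choose them so that $|f|\leq1/2$ on the $i$-th pair, in a suitable affine coordinate on $\proj^1$. Let $\alpha_i$ and $\alpha_i'$ be the derivatives of $f$ at the centers. They have absolute value at most $1$, and are nonzero for general $z$. For small $\rho>0$, put $r_i=\rho\min(|\alpha_i|,|\alpha_i'|)^2$.

Let $w=f-f(x_i)$. By Landau's theorem on bounded holomorphic functions, the disc $|w|<r_i$ lifts isomorphically to neighborhoods of $x_i$ and $x_i'$, contained in $|u_i|<4\rho$ and $|u_i'|<4\rho$. Replace these two neighborhoods by the double cover $\zeta^2=w^2-t_i$, where $|t_i|<r_i^2/4$.

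This defines a holomorphic map from a polydisc to $Z_{g+k}$, centered at the image of $z$. The curve and the map change only in the necks bounded by the circles $|u_i|=4\rho$ and $|u_i'|=4\rho$. There $f$ varies by $O(\rho)$. Consequently, for $\rho$ small and fixed and $z$ close to $z_0$, the whole polydisc maps into $\Omega$.

To first order $t_i=4\alpha_i\alpha_i'q_i$, as one sees from the branch points of $\alpha u+\alpha'u'$ on $uu'=q$. So the coefficient of $t^a$ in $s$ is $s_a\prod(4\alpha_i\alpha_i')^{-a_i}$. Cauchy's estimate gives, up to factors independent of $z$,
\[
|s_a|\lesssim\prod\big(|\alpha_i\alpha_i'|\,r_i^{-2}\big)^{a_i}\lesssim\prod|\alpha_i\alpha_i'|^{-3a_i}.
\]
Near $z_0$, the value $f(x_i)$ stays away from one of the pairs $\{b_1,b_2\}$ and $\{b_3,b_4\}$. So one of $\theta(x_i),\theta'(x_i)$ is $O(|\alpha_i|)$, and the other is bounded. The same is true at $x_i'$. Hence $\sigma_a$ is bounded.
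\end{proof}

\subsection{A section of high multiplicity}

\begin{prop}\label{section}
For some $m$ there is a nonzero $s\in H^0(Z_{g+k},mM)$ whose multiplicity $\mu$ along the image of $S^\circ$ is at least $kTm$.
\end{prop}

\begin{proof}
Filter the sections by their multiplicity. Each graded piece is detected by the $\sigma_a$. Permuting the $k$ pairs of points permutes the $\sigma_a$, so it suffices to use those with $a_1\leq\dots\leq a_k$. As $m\to\infty$, the number of such $a$ with $|a|<kTm$ is $(1+o(1))(kTm)^k/(k!)^2$.

Put $y_i=\lceil a_i/m\rceil$, so that $\sum y_i\leq k(T+1)$. Multiplying by further powers of $\theta(x_i)$ and $\theta(x_i')$, we regard $\sigma_a$ as a section of
\[
m\Big(M+7\sum y_i(\psi_i+\psi_i')\Big).
\]
Only finitely many nef classes occur in the parentheses. By asymptotic Riemann--Roch and Proposition~\ref{growth}, each of these bundles has at most
\[
\big(e^{Kk\sqrt T}v(S,M)+o(1)\big)\,m^{\dim S}
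\]
independent sections.

Let $n=\dim Z_{g+k}=\dim S+k$. By Proposition~\ref{upper}, multiplicity $kTm$ imposes at most $(A^k+o(1))\,v(Z_g,M)\,m^n$ conditions, where
\[
A=e^{K\sqrt T}\frac{g^2}{pk}\leq Te^{K\sqrt T}\frac{g^2}{p^2d}\leq Te^{K\sqrt T}d^{2-2\varepsilon}.
\]
Choose $c$ so small that $Te^{K\sqrt T}<d^{\varepsilon}$ for large $d$. By Proposition~\ref{lower}, the number of conditions is then less than $h^0(mM)=(v(Z_{g+k},M)+o(1))m^n$.
\end{proof}

We fix such a section $s$, and an exponent $a$ with $|a|=\mu$ and $\sigma=\sigma_a\neq0$.

\begin{lem}\label{exchange}
Let $z\in S$ lie over a regular point $(C,f)$ of $Z_g$, with the $x_i,x_i'$ distinct unmarked smooth points of non-contracted components. Let $u$ be the smoothing parameter of a nonseparating node of $C$. Then near $z$ the section $\sigma$ vanishes along $u=0$ to order at least $\mu/k$.
\end{lem}

\begin{proof}
The glued map is regular, so $q_1,\dots,q_k,u$ are part of a coordinate system on $Z_{g+k}$. Choose $i$ with $a_i\geq\mu/k$. Consider the locus where $u=0$ and $q_j=0$ for all $j\neq i$. Its general point is an irreducible curve with exactly $k$ nodes, and so lies in the image of $S^\circ$. Hence $s$ has multiplicity at least $\mu$ along this locus. Every monomial of $s$ with $q$-exponent $a$ is therefore divisible by $u^{a_i}$.
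\end{proof}

\section{Global Calculation on a $d$-sheeted Family}

\subsection{Trivializing the target}

\begin{lem}\label{triv}
After a base change there is a birational map $Y\dashrightarrow\proj^1\times B$ over $B$, which is an isomorphism over any prescribed finite subset of $B$, such that the fiber class $F$ of the induced map $X\dashrightarrow\proj^1$ satisfies $\omega\cdot F\leq3\xi$.
\end{lem}

\begin{proof}
Let $H$ be an ample $\mathbb Q$-class of fiber degree one, close to $W/(2g-2)$. By (\ref{W2}) we may assume that $W\cdot H+(2g-2)H^2\leq3\xi$. Take three general curves in a large multiple of $H$, and split them into sections by a base change. By averaging, we can choose one section $\tau_j$ from each so that
\[
W\cdot\tau_1+(2g-2)\,\tau_2\cdot\tau_3\leq3\xi .
\]
Send $\tau_1,\tau_2,\tau_3$ to $0,1,\infty$. The zero divisor of this coordinate is at most $\tau_1$ plus $\tau_2\cdot\tau_3$ fibers. Since $\omega$ is nef, the bound follows. The three sections are disjoint over the prescribed set, because the curves are general.
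\end{proof}

We always include the singular fibers in the prescribed set. After a further base change, the map to $\proj^1$ extends to a family of stable maps $\widetilde X\to B$, whose stabilization is $X$. Over a singular fiber of $X$ this stable map contracts only trees of rational curves, because $X$ is $d$-sheeted.

Let $\widetilde\omega$ be the relative dualizing class of $\widetilde X$, so that $\widetilde\omega^2\leq\kappa$. Put $\beta=\widetilde\omega\cdot F$. A general fiber $F_z$ of $\widetilde X\to\proj^1$ is a smooth curve, finite of degree $d$ over $B$, which avoids the nodes of the fibers. Its ramification over $B$ has degree $\beta$.

\begin{lem}\label{hodge}
We have $\beta\leq6\xi$ and $\delta-\delta_0\leq K(d/g)(\lambda+\xi)$.
\end{lem}

\begin{proof}
Let $L$ be the image of $F_z$ on the minimal resolution of $X$. It is nef, and $\omega\cdot L\leq3\xi$. The class $D=L-\frac d{2g-2}\omega$ has fiber degree zero. By the Hodge index theorem,
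\begin{equation}\label{D2}
0\geq D^2\geq L^2-\frac{3d}{g-1}\,\xi .
\end{equation}
Hence $L^2\leq3\xi$. Since $F_z$ is the normalization of $L$, adjunction gives $\beta\leq(\omega+L)\cdot L\leq6\xi$.

For each separating node $x$ of a fiber of the minimal resolution, let $C_x$ be the side of smaller genus $i$. Then $C_x^2=-1$ and $C_x\cdot C_{x'}=0$ for $x\neq x'$. Apply the Hodge index theorem to $D+\sum(D\cdot C_x)C_x$ and use (\ref{D2}). This gives
\[
\sum_x(D\cdot C_x)^2\leq\frac{3d}{g-1}\,\xi .
\]
Now $L\cdot C_x\geq1$ and $\omega\cdot C_x=2i-1$. So $D\cdot C_x\geq1/2$ whenever $i\leq(g-1)/(2d)$, and there are at most $Kd\xi/g$ such nodes.

For the others we use Moriwaki's inequality \cite{Mo},
\[
(8g+4)\lambda\geq g\delta_0+\sum_{i\geq1}4i(g-i)\delta_i .
\]
It gives $\sum i\delta_i\leq5\lambda$, so there are at most $Kd\lambda/g$ of them.
\end{proof}

\subsection{Proof of Theorem II}
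Let $Z'\subset Z_g$ be a dense open set of simply branched smooth covers, invariant under relabelling, over each point of which $\sigma$ is not identically zero. The $\operatorname{PGL}_2$-orbits of degree $d$ covers which miss $Z'$ form a family of dimension less than $2g+2d-5$. So there is a dense open set $U\subset\Db_d$ of smooth curves of gonality exactly $d$, all of whose degree $d$ maps have orbits meeting $Z'$.

Let $X$ have a fiber in $U$, and include this fiber in the prescribed set of Lemma~\ref{triv}. Compose with a general automorphism of $\proj^1$. Then this fiber lies in $Z'$, and the $F_{b_j}$ are general fibers.

Choose general points $z_1,\dots,z_k\in\proj^1$. After a base change, each $F_{b_j}$ and each $F_{z_i}$ is a sum of $d$ sections $P_1,\dots,P_d$. Since $F^2=0$ and $P_l^2=-\widetilde\omega\cdot P_l$, each such fiber satisfies
\begin{equation}\label{sums}
\sum_l\widetilde\omega\cdot P_l=\beta,\qquad\sum_{l\neq l'}P_l\cdot P_{l'}=\beta .
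\end{equation}

Mark all the sections over the $b_j$. For each $i$, mark an ordered pair $(x_i,x_i')$ of distinct sections over $z_i$. Blowing up the points where marked sections meet gives a map $B\to S$. The fiber of $S^\circ$ over our point of $Z'$ is irreducible, and the $z_i$ are general. So for every choice of pairs the map lifts to $S^{\rm n}$, and $\sigma$ pulls back to a nonzero section. By Lemma~\ref{exchange}, this section has at least $(\mu/k)\delta_0$ zeros.

We now average its degree over all choices of pairs. The class $\eta$ has degree $\beta$. The class $\psi_i$ has degree at most $\widetilde\omega\cdot x_i+x_i\cdot x_i'$. By (\ref{sums}), the average of this is at most $2\beta/d$, and the same holds for $\psi_i'$. The pointed $\kappa$ class has degree at most
\[
\Big(\widetilde\omega+\sum P\Big)^2=\widetilde\omega^2+\sum\widetilde\omega\cdot P+\sum_{P\neq P'}P\cdot P',
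\]
where the sums run over the marked sections. The average of this is at most $\kappa+8\beta+4k\beta/d$. Therefore
\[
\frac\mu k\,\delta_0\leq m\Big(\kappa+\Big(8+p+\frac{4k}d\Big)\beta\Big)+\frac{28\mu}d\,\beta .
\]
Since $\mu\geq kTm$, $k/d\leq2p/T$ and $\beta\leq6\xi$, we conclude that
\[
\delta_0\leq\frac{\kappa+Kp\,\xi}{T}.
\]
This is Theorem II.\qed

\section{The Upper Bound and the Bogomolov Discriminant}

\subsection{Families with $\xi\geq\kappa$}

\begin{prop}\label{conormal}
There is a dense open subset of $\Db_d$ such that every $d$-sheeted family with a fiber in it and with $\xi\geq\kappa$ has slope at most $K/\log^2g$.
\end{prop}

\begin{proof}
By Theorem~\ref{BG}, a positive multiple $\mathcal L$ of $s\lambda-\delta$ has a nonzero section on the stack $\Mb_g$. Let $n$ be its multiplicity at a general point of $\Db_d$. Take the open set of smooth points of $\Db_d$ where the multiplicity is exactly $n$. The term of order $n$ then pulls back to a nonzero section of $\mathcal L\otimes\operatorname{Sym}^n\Omega_{\Mb_g}$ on $B$.

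At a general point $[C]$ of $B$, this term lies in the $n$-th symmetric power of the conormal space of $\Db_d$. A conormal vector annihilates all deformations of $C$ to which $f$ extends, that is, the kernel of $H^1(T_C)\to H^1(f^*T_{\proj^1})$. By Serre duality it lies in $H^0(\omega_C\otimes f^*\omega_{\proj^1})$. So it is a quadratic differential vanishing on the ramification divisor.

Let $X'$ be a smooth surface resolving $f$, and let $R\subset X'$ be the horizontal part of the ramification divisor. We obtain a nonzero section of $\mathcal L+\sum_{i=1}^n(2\omega-R)_i$ on the $n$-th fiber power of $X'$ over $B$. This fiber power is an integral variety. Intersecting with the nef classes $\omega_1,\dots,\omega_n$ gives
\[
\deg\mathcal L+\frac n{2g-2}\;\omega\cdot(2\omega-R)\geq0 .
\]

The components of the fibers of $X$ are reduced and dominate the fibers of $Y$. So the vertical ramification is contracted by $X'\to X$, and $\omega\cdot R=\kappa+\xi$. Thus
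\[
\deg\mathcal L\geq\frac{n(\xi-\kappa)}{2g-2}\geq0,
\]
which says that $\delta\leq s\lambda$.
\end{proof}

\subsection{Proof of Theorem I}
We may assume that $g$ is large. The hypothesis gives $g\leq d^{3/2-\varepsilon'}$ for some $\varepsilon'>0$ depending only on $\varepsilon$. It also gives $\log d\geq\frac23\log g$. Intersect the open set of Theorem II for $\varepsilon'$ with that of Proposition~\ref{conormal}.

If $\xi\geq\kappa$, the proposition gives both inequalities. If $\xi<\kappa$, then Theorem II and $\kappa\leq12\lambda$ give the bound for $\delta_0$. Lemma~\ref{hodge} then gives the bound for $\delta$. For irreducible fibers we have $\delta=\delta_0$, and Lemma~\ref{irr} applies.\qed

\subsection{Proof of Theorem III}
We may assume that $d$ is large and that $\varepsilon<1/2$. The branch divisor has class $2c_1(V)$, so $W=2c_1(V)+d\,\omega_{Y/B}$. Hence
\[
\xi=-2c_1(V)\cdot\omega_{Y/B},\qquad c_1^2(V)=\tfrac12(g+d-1)\xi .
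\]
Grothendieck--Riemann--Roch for $Y\to B$ gives
\[
\lambda=\tfrac12c_1^2(V)-c_2(V)+\tfrac12c_1(V)\cdot\omega_{Y/B}=\frac{g\,\xi}{4(d-1)}-\Bog(V).
\]
Substitute $\xi=4(d-1)(\lambda+\Bog(V))/g$ in Theorem II and in Lemma~\ref{hodge}. Since $d/g\leq d^{-1/2}$, the stated inequality follows.

If $V$ is semistable on every fiber of $Y$, then it is the twist of a bundle on $B$ by a line bundle. In that case $\Bog(V)=0$.\qed

\section{Further Remarks and a Conjecture}

The exponent $2/3$ comes from Proposition~\ref{upper}. For $p=1$ that estimate loses a factor $g^2$ for each node, whereas the curve of pairs of points in a fiber has degree of order only $gd$.

The $d$-sheeted hypothesis enters in two essential places. Lemma~\ref{exchange} needs the nodes of a fiber to be smoothable one at a time. Proposition~\ref{conormal} needs the vertical ramification to have degree zero against $\omega$. We expect that neither restriction is necessary.

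\begin{conj}
There is an absolute constant $K$ such that, for all $2\leq d\leq g/2+1$, every family in $\Db_d$ through a general point has slope at most $K/\log^2d$.
\end{conj}

\section{Appendix: Cotangent Classes on Subvarieties}

Here we prove Proposition~\ref{growth}. Let $C=\Gamma\backslash\mathbb H$ be a hyperbolic surface of finite area, with a cusp at $\infty$ whose stabilizer is generated by $z\mapsto z+1$. The tangent space to the moduli space at $C$ is conjugate to the space of cusp forms $q=\sum_{j\geq1}a_je^{2\pi ijz}$ of weight four.

Write $z=x+iy$ and $|q|_h=y^2|q|$. The Weil--Petersson form and the Takhtajan--Zograf form of the cusp are
\[
\|q\|^2=\int_C|q|_h^2\,dA,\qquad\Psi(q)=\int_0^\infty\!\!\int_0^1|q|_h^2\,dx\,dy .
\]
Up to positive absolute constants, they are the curvature forms of natural metrics on $\kappa$ and on the cotangent line at the cusp \cite{W1,TZ,W2}.

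The metric on $\kappa$ extends continuously to $\Mb_{\gamma,n}$ \cite[Sect.~4]{Fr}. The metric on the cotangent line has locally bounded potentials there. Indeed, the hyperbolic metric on a fixed small circle about the puncture varies continuously \cite{W1}. By the maximum principle, inside that circle it lies between the complete metrics of two fixed punctured discs.

\begin{lem}\label{eigen}
The $j$-th largest eigenvalue of $\Psi$ with respect to $\|\cdot\|^2$ is at most $K/j^2$.
\end{lem}

\begin{proof}
Fix a small absolute constant $\ell_0$. For a simple closed geodesic of length $\ell<\ell_0$, its \emph{collar} will be the set of points at distance $r<\log(1/\ell)-1$ from it. By the collar lemma \cite[Ch.~4]{Bu}, the collars are disjoint from each other and from the cusp neighborhoods of area one. Outside all these sets the injectivity radius is bounded below.

On a collar with annular coordinate $w$, let $q_0$ be the term of the Laurent series of $q$ proportional to $(dw/w)^2$. We have
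\begin{equation}\label{point}
\begin{aligned}
&|q|_h^2\leq K\|q\|^2&&\text{outside the collars},\\
&|q-q_0|_h^2\leq K\|q\|^2,\quad|q_0|_h^2\leq\frac{K\|q\|^2}{\ell\cosh^4r}&&\text{on a collar}.
\end{aligned}
\end{equation}
In the thick part this is the mean value inequality. In a cusp or a collar, the positive, constant and negative parts of the Laurent series are orthogonal, also on a slightly larger region. The mean value inequality bounds the nonconstant parts on the boundary circles. By Schwarz's lemma they then decay exponentially in $\log|w|$, while the metric factor grows only quadratically. Finally, $|q_0|_h$ is a constant multiple of $\cosh^{-2}r$, and integration over the collar gives the last bound.

Fix an integer $N\geq1$. Consider the lifts of the collars to $\mathbb H$, modulo $z\mapsto z+1$. They are pairwise disjoint and lie below height $1$. Call a lift \emph{high} if it reaches above height $1/N$, and \emph{low} otherwise. A high lift contains a hyperbolic unit disc above height $1/(KN)$. That part of the cylinder has area $KN$, so there are at most $KN$ high lifts.

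Let $V_N$ be the space of forms with $a_j=0$ for $j<N$, and with $q_0=0$ on every collar that has a high lift. It has codimension at most $KN$, and $V_1$ is the whole space. For $q\in V_N$, Parseval's identity gives
\[
\Psi(q)\leq K\int_0^{1/N}\!\!\int_0^1|q|_h^2\,dx\,dy .
\]
At any point, the sum of $|q|_h^2$ over an orthonormal basis of $V_N$ equals the maximum of $|q|_h^2$ over unit vectors of $V_N$. So (\ref{point}) yields
\[
\operatorname{tr}(\Psi|_{V_N})\leq\frac KN+K\sum_{A\text{ low}}\frac1{\ell_A}\int_A\frac{dx\,dy}{\cosh^4r}.
\]

Suppose that the axis of the lift $A$ is a semicircle of Euclidean radius $\varrho$. By scaling, the last integral is at most $K\varrho^2$. On the other hand, $A$ contains a hyperbolic unit disc at height at least $\varrho/(K\ell_A)$. So each summand is at most $K$ times the Euclidean area of $A$. The low lifts have total Euclidean area at most $1/N$. Hence $\operatorname{tr}(\Psi|_{V_N})\leq K/N$.

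It follows that the $N$-th eigenvalue of $\Psi|_{V_N}$ is at most $K/N^2$. The min--max principle now gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
After a generically finite cover we may assume that $Z$ is a smooth projective variety. By continuity we may assume that $\Theta$ is ample, and we represent it by a K\"ahler form. The metrics on $\kappa$ and the $\psi_i$ have bounded plurisubharmonic local potentials. By \cite{BT}, both volumes are therefore integrals of curvature forms over the preimage of the interior.

At a point of this preimage, let $A_i$ be the semipositive operator which represents the form of $\psi_i$ with respect to the form of $\Theta+\kappa$. Pulling back and adding $\Theta$ can only decrease eigenvalues. So by Lemma~\ref{eigen}, the $j$-th eigenvalue of $A_i$ is at most $K/j^2$. The ratio of the two integrands is then
\[
\det\Big(1+\sum y_iA_i\Big)\leq\prod_i\det(1+y_iA_i)\leq\prod_i\prod_{j\geq1}\Big(1+\frac{Ky_i}{j^2}\Big)\leq e^{K\sum\sqrt{y_i}}.\qedhere
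\]
\end{proof}

\end{document}
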